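\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Kb}{\overline K}

\title[Hilbert irreducibility for log Calabi--Yau varieties]{A Hilbert Irreducibility Theorem for integral points of log Calabi--Yau varieties in every dimension}
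\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove potential density of integral points and the potential Weak Hilbert Property for the complement of an arbitrary reduced anticanonical divisor in several classes of varieties of unbounded dimension. These include complete flag varieties, toric varieties with a symmetric set of rays, del Pezzo surfaces of degree at most six, and all their products. This settles, for such pairs, a conjecture of Campana and Hassett--Tschinkel and a question of Corvaja and Zannier. Both statements follow from a criterion which derives the Hilbert Property from a single integral point. When the divisor is smooth the criterion applies over every ring of $S$-integers, and it gives simply connected affine log Calabi--Yau varieties of every dimension $n\ge2$ whose $\bZ$-points are not thin.
\end{abstract}

\maketitle

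\section{Introduction}

\subsection{Notation}
Throughout, $K$ is a number field and $S$ is a finite set of places of $K$ which includes the archimedean ones. A \emph{pair} $(X,D)$ consists of a smooth, projective, geometrically irreducible $K$-variety of dimension $n$ and a reduced effective divisor. We put $U=X\setminus D$. Once an $\cO_S$-model is chosen, $U(\cO_S)$ is its set of integral points. A property holds \emph{potentially} if it holds after finite enlargements of $K$ and $S$. Simple connectedness always refers to the complex points.

\subsection{Potential density}
Pairs with $K_X+D\sim0$ are called log Calabi--Yau. They are the borderline case for the density of integral points, and the expected answer is the following \cite{Cam04,HT}.

\begin{conjecture}[Campana, Hassett--Tschinkel]\label{conj}
If $D$ is an anticanonical divisor with normal crossings, then the integral points of $(X,D)$ are potentially dense.
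\end{conjecture}

For del Pezzo surfaces this is known through the work of Silverman \cite{Sil}, Beukers \cite{Beu}, Hassett--Tschinkel \cite{HT} and Coccia \cite{Coc23}. In higher dimension there are results of Corvaja--Zucconi \cite{CZu} on certain Fano threefolds and of Teranishi \cite{Ter} on certain complements in $\bP^n$, as well as results on character varieties \cite{CL,OAI}. We treat \emph{all} anticanonical divisors on the following varieties, including the smooth ones, which have trivial canonical bundle.

\begin{theorem}\label{density}
Suppose that $X_{\Kb}$ is a product of varieties, each of which is of one of the following types:
\begin{enumerate}[label=(\alph*)]
\item the complete flag variety of a semisimple group;
\item a del Pezzo surface of degree at most $6$;
\item a smooth projective toric variety whose set of rays is stable under $v\mapsto-v$;
\item a smooth hypersurface of multidegree $(1,\dots,1)$ in $(\bP^1)^m$, with $m\ge3$;
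\item a double cover of $(\bP^1)^m$ branched along a smooth divisor of multidegree $(2,\dots,2)$.
\end{enumerate}
Then, for every reduced effective anticanonical divisor $D$, the integral points of $(X,D)$ are potentially dense.
\end{theorem}

The divisor may have arbitrary singularities, and it need not be compatible with the product decomposition.

\subsection{Hilbert Property}
A model of $U$ has the \emph{Integral Hilbert Property} (IHP) if its integral points are not thin. It has the \emph{Weak Hilbert Property} (WHP) if the same holds when only ramified covers are taken into account; see Definition~\ref{defHP}. The two notions agree when $U$ is simply connected. The following question originates with Corvaja and Zannier \cite{CZ17}; see also \cite{CDJLZ,Coc23}.

\begin{problem}\label{prob}
Suppose that $U(\cO_S)$ is Zariski dense. Does the WHP hold, at least potentially? In particular, does the IHP hold potentially when $U$ is simply connected?
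\end{problem}

The answer is positive for tori, by Zannier \cite{Zan}. Coccia \cite{Coc19,Coc23} proved the potential IHP for simply connected anticanonical complements in del Pezzo surfaces. On the other hand, Corvaja and Zannier \cite{CZ26} found a simply connected affine cubic surface whose $\bZ$-points are dense and thin, so an enlargement is sometimes necessary.

\begin{theorem}\label{hilbert}
Every pair as in Theorem~\ref{density} has the WHP potentially. If $U$ is simply connected, it has the IHP potentially.
\end{theorem}

Conjecture~\ref{conj} and Problem~\ref{prob} remain open in general. Our method needs fibrations in rational curves, and it says nothing, for instance, about the complement of a smooth quartic surface in $\bP^3$.

\subsection{The conic fibrations method}
A \emph{conic fibration} of $(X,D)$ is a smooth proper morphism $f\colon X_f\to B$ from a dense open subset of $X$ onto a smooth variety, such that the geometric fibers are isomorphic to $\bP^1$ and $D\cap X_f\to B$ is finite \'etale of degree $2$. A prime divisor of $U_{\Kb}$ is \emph{horizontal} for $f$ if it meets $X_f$ and dominates $B$, and \emph{vertical} otherwise.

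For $x\in U\cap X_f$ we write $C_f(x)$ for the fiber through $x$ with its two points at infinity removed. If $x$ is rational, this conic is a one-dimensional torus with identity $x$. We say that it has \emph{positive rank} if its group of $S$-units is infinite; Lemma~\ref{pell} makes this condition explicit.

\begin{theorem}\label{main}
Let $f_1,\dots,f_k$ be conic fibrations of a pair $(X,D)$, defined over $K$. Assume that only finitely many prime divisors of $U_{\Kb}$ are vertical for all the $f_i$, and let $E$ be their union. There is a dense open set $V\subseteq U\cap\bigcap_iX_{f_i}$, independent of $S$ and of the model and unchanged by enlarging $K$, with the following property. Suppose that $V$ contains one integral point $x$, and that one of the following holds:
\begin{enumerate}[label=\textbf{H\arabic*}]
\item\label{H1} $K$ is not totally real and $\#S\ge2$;
\item\label{H2} $D$ is geometrically irreducible and not uniruled, and at least one of the conics $C_{f_i}(x)$ has positive rank.
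\end{enumerate}
Then, given finitely many covers of $U$, none of which is \'etale over $U\setminus E$, the integral points which lift to none of them are Zariski dense. In particular, the WHP holds if $E=\emptyset$, and the IHP holds if $U\setminus E$ is simply connected.
\end{theorem}

The use of two fibrations to prove the Hilbert Property is due to Corvaja and Zannier \cite{CZ17}. It was developed for elliptic surfaces by Demeio \cite{Dem} and Gvirtz-Chen--Mezzedimi \cite{GM}, and for integral points by Coccia. The closest earlier statement is the double fibration theorem of \cite{Coc23}. It concerns surfaces with a map of degree $2$ to $\bP^1\times\bP^1$, imposes a condition on the branch locus of that map, and takes as input a non-thin set of fibers with infinitely many integral points. In Theorem~\ref{main} the dimension is arbitrary and the arithmetic input is one point. The new ingredient is that decomposition groups can be made to grow along conics, so that one can argue with a maximal one.

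\subsection{Smooth divisor at infinity}
A smooth connected anticanonical divisor is not uniruled, so \ref{H2} is available over every ring of $S$-integers. In two cases we show that the point it requires is supplied by density alone. This answers Problem~\ref{prob} with no enlargement.

\begin{theorem}\label{everyring}
Let $D$ be a smooth anticanonical divisor of $X$, and suppose that either
\begin{enumerate}[label=(\roman*)]
\item $X=(\bP^1_K)^n$ with $n\ge2$, or
\item $X$ is a smooth cubic surface containing three coplanar $K$-lines which meet $D$ in three distinct points.
\end{enumerate}
For every $S$ and every $\cO_S$-model, if the integral points are Zariski dense then the WHP holds. In case (ii) the IHP holds as well.
\end{theorem}

We also obtain examples over $\bZ$ in all dimensions.

\begin{theorem}\label{overZ}
Let $\Sigma$ be the blow-up of $\bP^2_{\bQ}$ at the three coordinate points, let $X=\Sigma\times(\bP^1)^{n-2}$ with $n\ge2$, and let $D$ be any smooth anticanonical divisor over $\bQ$. Then $U$ is affine and simply connected. It has a $\bZ$-model with the IHP if and only if $D(\bR)\neq\emptyset$.
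\end{theorem}

\begin{remark}
The condition on $D$ in \ref{H2} cannot be omitted. Consider the surface $z(xy+1)=x^2+y^2$ of \cite{CZ26}. Its three coordinate functions are conic fibrations with no common vertical curve, and a dense set of $\bZ$-points lies on conics $z=m^2$ of positive rank. Yet every positive value of $z$ at a $\bZ$-point is a square, and the $\bZ$-points are thin.
\end{remark}

\section{Preliminaries}

\subsection{Integral points}
A model of $(X,D)$ is a flat proper $\cO_S$-scheme $\mathcal X$ together with a closed subscheme $\mathcal D$, with generic fibers $X$ and $D$. Put $\mathcal U=\mathcal X\setminus\mathcal D$. For $v\notin S$ the set $\mathcal U(\cO_v)$ is compact and open in $U(K_v)$, and a rational point is integral when it lies in all these sets. Any two models agree at almost all places.

Let $f$ be a conic fibration and let $x\in(U\cap X_f)(K)$. The fiber through $x$ meets $D$ in $\Spec L$, where $L=L_f(x)$ is an \'etale quadratic $K$-algebra. We may identify this fiber with the projective line of the $K$-vector space $L$, so that $x$ corresponds to $1$ and the points at infinity are the zeros of the norm. The map $a\mapsto a/\bar a$ then identifies $C=C_f(x)$ with the norm-one torus of $L$. We set
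\[
\Gamma_f(x)=\{\epsilon\in\cO_{L,S}^{*}: N_{L/K}(\epsilon)=1\}\subseteq C(K).
\]
This is a finitely generated group, discrete in $\prod_{v\in S}C(K_v)$. The next lemma is the usual theory of Pell's equation, as used in \cite{Beu,HT}.

\begin{lemma}\label{pell}
The group $\Gamma_f(x)$ is infinite exactly in the following two cases: $L$ is a field in which some place of $S$ splits, or $L=K\times K$ and $\#S\ge2$. If $x$ is integral, then a subgroup of finite index of $\Gamma_f(x)$ consists of integral points of $U$.
\end{lemma}

\begin{proof}
The first statement is Dirichlet's unit theorem. For the second, the inclusion $C\to U$ extends to the models outside a finite set $S'\supseteq S$, so all points of $\Gamma_f(x)$ are integral outside $S'$. For $v\in S'\setminus S$, the set $C(K_v)\cap\mathcal U(\cO_v)$ is a neighborhood of the identity. It therefore contains an open subgroup of the profinite group of norm-one units of $L\otimes K_v$. These finitely many conditions define a subgroup of finite index.
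\end{proof}

Complex places always split. Hence, under \ref{H1}, every conic with a rational point has positive rank.

\begin{lemma}\label{siegel}
Let $W\to C_f(x)$ be a finite morphism from a smooth $K$-irreducible curve. If it is not \'etale, only finitely many points of $\Gamma_f(x)$ lift to $W(K)$.
\end{lemma}

\begin{proof}
We may assume that $W(K)\ne\emptyset$, so that $W$ is geometrically irreducible. Let $g$ be its genus and $r$ its number of points at infinity. By Riemann--Hurwitz, $2g-2+r$ is the degree of the ramification divisor of $W\to C_f(x)$, and so it is positive. The morphism is finite, so the lifts are $S'$-integral points of $W$ for a fixed $S'$. Siegel's theorem says that these are finite in number.
\end{proof}

\subsection{Thin sets and the Hilbert Property}
By a \emph{cover} of $U$ we mean a finite surjective morphism $Y\to U$ with $Y$ normal and irreducible over $K$. A rational point \emph{lifts} if it is the image of a point of $Y(K)$.

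\begin{definition}\label{defHP}
A model of $U$ has the \emph{IHP} if, for every finite family of covers of degree greater than one, the integral points lifting to none of them are Zariski dense. It has the \emph{WHP} if this holds for every finite family of covers which are not \'etale.
\end{definition}

A cover with a rational point is geometrically irreducible. So if $U\setminus E$ is simply connected, a cover of degree greater than one either has no rational point or fails to be \'etale over $U\setminus E$. This accounts for the last sentence of Theorem~\ref{main}.

Let $Y\to U$ be a cover such that $K(Y)/K(X)$ is Galois with group $G$. We allow $Y$ to be geometrically reducible. Let $x\in U(K)$ be a point over which $Y$ is \'etale, and let $y\in Y(\Kb)$ lie above $x$. The \emph{decomposition group} $G_y$ consists of the $g\in G$ such that $gy$ is a Galois conjugate of $y$. Its conjugacy class depends only on $x$. For a subgroup $H\subseteq G$, the point $x$ lifts to $Y/H$ if and only if $G_y$ is conjugate to a subgroup of $H$.

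\section{Potential density}

We keep the notation and the assumption on $E$ from Theorem~\ref{main}. We abbreviate $X_{f_i}$, $C_{f_i}$, $L_{f_i}$, $\Gamma_{f_i}$ to $X_i$, $C_i$, $L_i$, $\Gamma_i$, and write $B_i$ for the base of $f_i$. Set
\[
V_0=\Big(U\cap\bigcap_iX_i\Big)\setminus E.
\]
Call $A\subseteq V_0$ \emph{$f_i$-saturated} if it is a union of fibers of $f_i|_{V_0}$, and \emph{saturated} if this holds for every $i$. Since $f_i|_{V_0}$ is an open map, the closure of an $f_i$-saturated set is $f_i$-saturated. By the definition of $E$, no prime divisor of $(V_0)_{\Kb}$ is saturated.

The following lemma is a simple case of the theory of quotients by chains of curves; see \cite[Chapter IV]{Kol}. We include a proof.

\begin{lemma}\label{chains}
There is a dense open set $V_1\subseteq V_0$, defined over $K$, such that the only closed saturated subset of $(V_0)_{\Kb}$ meeting $V_1$ is $V_0$.
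\end{lemma}

\begin{proof}
We work over $\Kb$. Let $i_1,\dots,i_{nk}$ be the sequence $1,\dots,k$ repeated $n$ times, and put
\[
\mathcal C=\{(x_0,\dots,x_{nk})\in V_0^{nk+1}: f_{i_j}(x_{j-1})=f_{i_j}(x_j)\text{ for all }j\}.
\]
Let $s,e\colon\mathcal C\to V_0$ be the first and last projections. The map $s$ is a composition of smooth surjective morphisms with irreducible fibers. Hence $s^{-1}(T)$ is irreducible for every irreducible closed $T\subseteq V_0$.

Let $R_j(T)$ be the closure of the image of $s^{-1}(T)$ under the projection to $x_j$. These sets are irreducible and increase with $j$, and $R_j(T)$ is $f_{i_j}$-saturated. If they remain constant through one block of $k$ steps, their common value is saturated and they remain constant afterwards. Otherwise the dimension rises in each of the $n$ blocks and reaches $n$. In either case $R(T)=R_{nk}(T)$ is irreducible and saturated, and it lies in every closed saturated set containing $T$. In particular $\dim R(T)\ne n-1$.

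Choose $T$ of minimal dimension with $R(T)=V_0$. Suppose that $\dim T>0$, and take a non-constant regular function $g$ on a dense open set $T^\circ\subseteq T$. The image of
\[
(e,g\circ s)\colon s^{-1}(T^\circ)\longrightarrow V_0\times\bA^1
\]
has dimension at least $n$, so its fiber over some $c\in\bA^1$ has dimension at least $n-1$. Thus some component $T'$ of the closure of $g^{-1}(c)$ satisfies $\dim R(T')\ge n-1$. This forces $R(T')=V_0$, against the minimality of $T$.

So $T$ is a point and $e$ is dominant on $s^{-1}(T)$. By generic smoothness, $(s,e)\colon\mathcal C\to V_0\times V_0$ is smooth at some point. Let $V_1$ be the image under $s$ of its smooth locus. This set is open, non-empty and defined over $K$, and $R(\{x\})=V_0$ for all $x\in V_1$.
\end{proof}

\begin{definition}
A set $\Omega\subseteq U(\cO_S)\cap V_0$ is \emph{stable} if, for every $x\in\Omega$ and every $i$, each subgroup of finite index of $\Gamma_i(x)$ contains infinitely many points of $\Omega$.
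\end{definition}

The intersection of a stable set with a Zariski open set is stable. Under \ref{H1}, Lemma~\ref{pell} shows that $U(\cO_S)\cap V_0$ is stable.

\begin{proposition}\label{dense}
A stable set which meets $V_1$ is Zariski dense.
\end{proposition}

\begin{proof}
Let $A$ be the closure of the stable set $\Omega$ in $V_0$. For each $i$, the set $A$ contains the union of the curves $C_i(x)\cap V_0$ with $x\in\Omega$, and so it equals the closure of that union. Hence $A$ is saturated, and Lemma~\ref{chains} applies.
\end{proof}

\begin{lemma}\label{examples}
Every pair as in Theorem~\ref{density} has, over $\Kb$, finitely many conic fibrations with no common vertical divisor.
\end{lemma}

\begin{proof}
Call a smooth proper $\bP^1$-fibration of a dense open subset of $X$ a \emph{ruling}. Its fibers have trivial normal bundle, so they have degree $2$ on $D\sim-K_X$. As $D$ is reduced, a ruling becomes a conic fibration after shrinking the base. It is therefore enough to find finitely many rulings such that every non-zero effective divisor has non-zero degree on the fibers of one of them.

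This property passes to products. Indeed, a prime divisor of $X'\times X''$ either cuts a non-zero divisor on the general slice $X'\times\{x''\}$, or is pulled back from $X''$. We check it for each type of factor.

(a) Use the $\bP^1$-bundles attached to the simple roots. The classes of their fibers form a basis dual to the basis of fundamental weights of $\Pic X$.

(b) Write $X$ as the blow-up of $\bP^2$ in $r\ge3$ points, with the usual basis $h,e_1,\dots,e_r$ of $\Pic X$. Use the pencils $h-e_i$ and, if $r\ge4$, also $2h-e_1-\dots-e_4$. For $r=3$ the sum of these classes is the ample class $-K_X$. For $r\ge4$ they span $\Pic(X)\otimes\bQ$.

(c) Two opposite rays $\pm v$ define an open subset $\bP^1\times\bG_m^{n-1}$, and hence a ruling. Its fibers have degree $1$ on the two corresponding invariant divisors and degree $0$ on the others. Every effective divisor is linearly equivalent to an effective invariant one, and the claim follows.

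(d), (e) Let $H_1,\dots,H_m$ be the pull-backs of the point classes of the factors $\bP^1$. The projection of $X$ to any $n-1$ of these factors gives a ruling: its general fiber is a smooth curve of bidegree $(1,1)$ in case (d), and a double cover of $\bP^1$ with two branch points in case (e). The sum of the classes of these fibers is $(H_1+\dots+H_m)^{n-1}/(n-1)!$, and $H_1+\dots+H_m$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Enlarge $K$ so that it is not totally real, the fibrations of Lemma~\ref{examples} are defined over it, and $V_1$ has a rational point $x$. Enlarge $S$ so that $\#S\ge2$ and $x$ is integral. Then apply Proposition~\ref{dense} to $U(\cO_S)\cap V_0$.
\end{proof}

\section{Topology of the complements}

The next criterion provides many simply connected complements.

\begin{proposition}\label{topology}
Let $X$ be simply connected of dimension $n\ge2$, and let $D$ be smooth and ample. If $X$ contains a smooth rational curve $\ell\not\subseteq D$ with $\ell\cdot D=1$, then $U$ is simply connected.
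\end{proposition}

\begin{proof}
Let $X'$ be a general surface cut out on $X$ by very ample divisors. By the Lefschetz theorems \cite[Part II, 5.1]{GMac}, $X'$ is simply connected and $\pi_1(X'\setminus D)\to\pi_1(U)$ is surjective. Nori \cite[Proposition 3.27]{Nor} proved that, for a smooth irreducible curve $D'$ of positive self-intersection on a smooth projective surface $X'$, the kernel of $\pi_1(X'\setminus D')\to\pi_1(X')$ is abelian. Hence $\pi_1(U)$ is abelian. It is normally generated by a small loop around the irreducible divisor $D$, so it is generated by that loop. The loop can be drawn inside $\ell\setminus D\cong\bA^1$, where it is contractible.
\end{proof}

This applies to smooth hyperplane sections of smooth cubic surfaces. It also applies to the pairs of Theorem~\ref{overZ}, taking for $\ell$ an exceptional curve in a general slice $\Sigma\times\{t\}$.

\section{Multiple fibration method}

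\subsection{Strategy of the proof of Theorem~\ref{main}}
Dominate the given covers by one Galois cover $Y$ with group $G$. Starting from an integral point $x$, we can move along a conic to integral points whose decomposition group contains both the one at $x$ and all the inertia along the conic (Proposition~\ref{growth}). We then choose a point whose decomposition group $H$ has maximal order. No move enlarges $H$, so the points with decomposition group $H$ form a stable set, which is dense. Along each conic through such a point the inertia already lies in $H$. It follows that $Y/H$ has no horizontal ramification, and so it dominates none of the given covers.

\subsection{Preliminaries}
Let $Y\to U$ be a Galois cover with group $G$, \'etale over an open set $V'\subseteq V_0$. Fix $x\in V'(K)$, a point $y\in Y(\Kb)$ above it, and one of the conics $C=C_i(x)$. The restriction of $Y$ to $C\cap V'$ is a $G$-torsor. Let $W$ be the normalization of $C$ in the connected component, over $K$, which contains $y$. Then $W\to C$ is Galois with a group $A$ satisfying $G_y\subseteq A\subseteq G$. Let $N$ be the subgroup of $A$ generated by the inertia groups of all geometric points of $W$; the points at infinity are not counted. It is a normal subgroup. For $H\subseteq A$, the morphism $W/H\to C$ is \'etale if and only if $N\subseteq H$.

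As in \cite{Zan}, we deal with the unramified part of $W\to C$ by pulling back along an isogeny.

\begin{proposition}\label{growth}
Let $M=\#G$. For all but finitely many $x'$ in the subgroup $\Gamma_i(x)^M$ of $M$-th powers, there is a point $y'\in Y(\Kb)$ above $x'$ with $G_{y'}=NG_y$.
\end{proposition}

\begin{proof}
The morphism $W/N\to C$ is a torsor under $A/N$. The geometric fundamental group of $C$ is procyclic, and the $M$-th power map acts on it as multiplication by $M$. So the pull-back of this torsor by the $M$-th power map is geometrically trivial, and therefore comes from a torsor over $\Spec K$. Consequently the fiber of $W/N$ over any $x'\in\Gamma_i(x)^M$ is isomorphic, as a torsor, to the fiber over the identity $x$. If $x'\in V'$, we can thus choose $y'\in W(\Kb)$ above $x'$ with $NG_{y'}=NG_y$.

The point $x'$ lifts to $W/G_{y'}$. By Lemma~\ref{siegel}, only finitely many $x'$ lift to one of the finitely many curves $W/H$ with $N\not\subseteq H$. For the remaining $x'\in V'$ we have $N\subseteq G_{y'}$, which gives the result.
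\end{proof}

\begin{lemma}\label{ramified}
Let $q\colon Z\to U$ be a geometrically irreducible cover, ramified along a prime divisor $R\subset Z_{\Kb}$ whose image is horizontal for a conic fibration $f\colon X_f\to B$. For all $b$ in a dense open subset of $B_{\Kb}$, the fiber $Z_b$ is a smooth curve and \emph{every} component of $Z_b$ is ramified over $U_b$.
\end{lemma}

\begin{proof}
We work over $\Kb$, restrict $Z$ and $U$ to $B$, and shrink $B$ as needed. The singular locus of $Z$ has dimension at most $n-2$, so it does not dominate $B$. We may then assume that $Z\to B$ factors as $Z\to\widetilde B\to B$, where $\widetilde B$ is irreducible and finite \'etale over $B$, and the first map is smooth and surjective with irreducible fibers. The divisor $R$ dominates $B$, and hence $\widetilde B$. So we may assume that $R\to\widetilde B$ is surjective, which means that $R$ meets every component of every $Z_b$. The morphism $q$ is not \'etale at any point of $R$. Since $Z$ and $U$ are smooth over $B$, its restriction $Z_b\to U_b$ is not \'etale at these points either.
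\end{proof}

\begin{proposition}\label{stableHP}
Let $\Omega$ be a stable set which meets $V_1$. Let $Y_1,\dots,Y_r$ be covers of $U$, none of which is \'etale over $U\setminus E$. Then the points of $\Omega$ which lift to no $Y_j$ are Zariski dense.
\end{proposition}

\begin{proof}
Choose a Galois cover $Y\to U$ with group $G$ and subgroups $H_j$ such that $Y_j=Y/H_j$. Let $V'\subseteq V_1$ be any dense open set over which $Y$ is \'etale. It suffices to find one point of $\Omega\cap V'$ which lifts to no $Y_j$.

By Proposition~\ref{dense}, the set $\Omega\cap V'$ is not empty. Among the decomposition groups of its points choose one, $H$, of maximal order. Let $\Omega_H$ be the set of points of $\Omega\cap V'$ whose decomposition group is conjugate to $H$.

Take $x\in\Omega_H$, a point $y$ above it with $G_y=H$, and an index $i$. Let $W$ and $N$ be as above, and let $\Gamma'\subseteq\Gamma_i(x)$ be a subgroup of finite index. Since $\Omega\cap V'$ is stable, it contains infinitely many points of $\Gamma'\cap\Gamma_i(x)^M$. By Proposition~\ref{growth}, almost all of these have decomposition group $NH$. By maximality, $NH=H$. This has two consequences:
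\begin{enumerate}
\item the set $\Omega_H$ is stable, and so it is Zariski dense by Proposition~\ref{dense};
\item for every $x\in\Omega_H$ and every $i$, the morphism $W/H\to C_i(x)$ is \'etale.
\end{enumerate}

Put $Z=Y/H$. It has rational points, so it is geometrically irreducible. The curve $W/H$ is the normalization of a component of the preimage of $C_i(x)$ in $Z$. Comparing (1) and (2) with Lemma~\ref{ramified}, we see that every branch divisor of $Z\to U$ is vertical for all the $f_i$. By purity of the branch locus, $Z$ is \'etale over $U\setminus E$.

Suppose that a point of $\Omega_H$ lifts to some $Y_j$. Then $H$ is conjugate to a subgroup of $H_j$, so $Z\to U$ factors through $Y_j$. Hence $Y_j$ is \'etale over $U\setminus E$, contrary to the assumption. So no point of $\Omega_H$ lifts to any $Y_j$.
\end{proof}

It remains to construct a stable set under \ref{H2}. The idea is that integral points of a conic approach a point of $D$, and near that point all the other fibrations have locally split points at infinity. After discarding repetitions we may assume that, for $j\ne i$, the map $f_j$ is non-constant on the general fiber of $f_i$.

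\begin{lemma}\label{spread}
Suppose that $D$ is geometrically irreducible and not uniruled. There is a dense open set $V_2\subseteq V_0$, depending only on the geometry, with the following property. If $x\in V_2(K)$ and $C_i(x)$ has positive rank, then for all but finitely many $x'\in\Gamma_i(x)$ every conic $C_j(x')$ has positive rank.
\end{lemma}

\begin{proof}
Fix $j\ne i$. For a geometric point $b$ of $B_i$, write $\overline C_b=f_i^{-1}(b)$ and consider the following conditions:
\begin{enumerate}[label=(\alph*)]
\item both points of $\overline C_b\cap D$ lie in $X_j$;
\item the \'etale double cover $D\cap X_j\to B_j$ remains connected when pulled back along $f_j\colon\overline C_b\cap X_j\to B_j$.
\end{enumerate}
Since $D$ is irreducible, $D\setminus X_j$ has dimension at most $n-2$. So (a) holds for general $b$. Condition (b) is constructible. If it failed for general $b\in B_i(\bC)$, then the preimages in $D$ of the curves $f_j(\overline C_b\cap X_j)$ would be unions of rational curves. They would cover a dense open subset of $D(\bC)$, and $D$ would be uniruled. Hence (b) also holds for general $b$. Choose $V_2$ so that (a) and (b) hold at $b=f_i(x)$ for all $x\in V_2$ and all $j\neq i$.

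Now let $x$ be as in the statement, put $C=C_i(x)$, and let $j\ne i$. A connected double cover of $\bP^1$ has a branch point. By (a), the cover in (b) is unramified at the points at infinity of $C$, so it ramifies over a point of $C$. Lemma~\ref{siegel} shows that $L_j(x')$ is a field for almost all $x'\in\Gamma_i(x)$.

Let $v\in S$, and let $P$ be a $K_v$-rational point at infinity of $C$. By (a), the map $f_j|_D$ is \'etale at $P$. So $f_j((D\cap X_j)(K_v))$ contains a neighborhood of $f_j(P)$, and $v$ splits in $L_j(x')$ whenever $x'$ is $v$-adically close to $P$. Remove such a neighborhood of each $P$ from $C(K_v)$. What remains is compact. Since $\Gamma_i(x)$ is a discrete subgroup of $\prod_{v\in S}C(K_v)$, almost every $x'\in\Gamma_i(x)$ lies in one of the removed neighborhoods, for some $v\in S$. Lemma~\ref{pell} now shows that $C_j(x')$ has positive rank. For $j=i$ we have $L_i(x')=L_i(x)$, and there is nothing to prove.
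\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $V=V_1\cap V_2$ if $D$ is geometrically irreducible and not uniruled, and $V=V_1$ otherwise. Let $\Omega$ be the set of integral points of $V$ at which all $k$ conics have positive rank.

Under \ref{H1} we have $\Omega=U(\cO_S)\cap V$, which is stable and contains $x$. Under \ref{H2}, Lemmas~\ref{pell} and~\ref{spread} give the following: if $x_0\in V$ is integral and $C_i(x_0)$ has positive rank, then almost all points of some subgroup of finite index of $\Gamma_i(x_0)$ belong to $\Omega$. Applied to $x$, this shows that $\Omega$ is not empty. Applied to the points of $\Omega$, it shows that $\Omega$ is stable. In both cases Proposition~\ref{stableHP} completes the proof. \qed

\subsection{Application: anticanonical divisors}
\begin{proof}[Proof of Theorem~\ref{hilbert}]
By Lemma~\ref{examples} we may enlarge $K$ so that Theorem~\ref{main} applies with $E=\emptyset$. The set $V$ does not change under further enlargements. So we may enlarge $K$ and $S$ until \ref{H1} holds and $V$ contains an integral point.
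\end{proof}

\begin{remark}
If the fibrations are defined over $K$ and \ref{H1} holds, no enlargement is needed. Either all integral points lie in the fixed closed set $U\setminus V$, or the WHP holds over $\cO_S$.
\end{remark}

\section{Smooth divisor at infinity}

\subsection{Proof of Theorem~\ref{everyring}}
In case (i) let $f_i$ be the projection which forgets the $i$-th coordinate. In case (ii) let $f_1,f_2,f_3\colon X\to\bP^1$ be the pencils of conics residual to the three lines; the sum of their classes is the ample class $-2K_X$. In both cases $E=\emptyset$, and $D$ is geometrically irreducible and not uniruled. In case (ii), $U$ is simply connected by Proposition~\ref{topology}. By Theorem~\ref{main} it therefore suffices to find an integral point of $V$ lying on a conic of positive rank. Assume that there is none.

Since $U$ is affine, a compact subset of $\prod_{v\in S}U(K_v)$ contains only finitely many integral points. For every $v\in S$ and $P\in D(K_v)$ we shall choose a small neighborhood $\mathcal N_P$ of $P$ in $X(K_v)$. Each $D(K_v)$ is compact, so finitely many of the $\mathcal N_P$ contain all but finitely many integral points. We obtain a contradiction with density by showing that each set
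\[
\Lambda=U(\cO_S)\cap V\cap\mathcal N_P
\]
is not Zariski dense.

\smallskip
\emph{Case (i).} Let $F=0$ be an equation of $D$. Since $D$ is smooth, there is an index $i$ such that $F$, viewed as a quadratic form in the $i$-th pair of variables, has a simple zero at $P$. For $x$ near $P$, let $\xi\in\bP^1$ be the $i$-th coordinate of $x$, and let $q_x$ be the binary quadratic form obtained by fixing the other coordinates. If $\mathcal N_P$ is small, $q_x$ has two distinct zeros $p,p'\in\bP^1(K_v)$, and the $v$-adic distance from $\xi$ to $p'$ is bounded below.

For $x\in\Lambda$, the place $v$ thus splits in $L_i(x)$, while $C_i(x)$ does not have positive rank. By Lemma~\ref{pell}, we must have $S=\{v\}$ and $p,p'\in\bP^1(K)$. Normalize the absolute values so that the product formula holds, and put
\[
\delta_w(a,b)=\frac{|a_0b_1-a_1b_0|_w}{\|a\|_w\|b\|_w}\qquad(a,b\in\bP^1(K)).
\]
Every place $w\neq v$ is finite. Choose $w$-primitive coordinates for $x$ on each factor. By Gauss's lemma,
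\[
|F(x)|_w=\|q_x\|_w\,\delta_w(\xi,p)\,\delta_w(\xi,p').
\]
Integrality bounds the left side from below. The norm $\|q_x\|_w$ is bounded from above, and $\delta_w\le1$. These bounds do not depend on $x$ and equal $1$ for almost all $w$. Together with the bound at $v$, this shows that
\[
\frac1{H(\xi)H(p')}=\prod_w\delta_w(\xi,p')
\]
is bounded below on $\Lambda$, where $H$ is the multiplicative height relative to $K$. So $\xi$ takes finitely many values, and $\Lambda$ is not dense.

\smallskip
\emph{Case (ii).} Here $D$ is a curve of genus one. The three lines meet $D$ in distinct points, so the maps $f_j|_D$ are given by three distinct divisor classes of degree $2$. Such a map ramifies at $P$ only if its class is $2P$. Hence two of them, say $f_1|_D$ and $f_2|_D$, are \'etale at $P$. On a small $\mathcal N_P$ there are then analytic maps $p_1,p_2\colon\mathcal N_P\to D(K_v)$ which restrict to the identity on $D$ and satisfy $f_j(p_j(x))=f_j(x)$.

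For $x\in\Lambda$, Lemma~\ref{pell} again forces $S=\{v\}$ and $p_1(x),p_2(x)\in D(K)$. Put $R(x)=p_1(x)-p_2(x)\in J(K)$, where $J$ is the Jacobian of $D$. The analytic map $R$ vanishes along $D$. Since $x$ is integral and $S=\{v\}$, the local height of $x$ at $v$ with respect to $D$ equals its logarithmic height $h(x)$ up to a bounded amount. Writing $d_v$ for a $v$-adic distance on $J$, we get
\[
-\log d_v(R(x),0)\ge c\,h(x)-O(1)
\]
for some $c>0$. On the other hand $h(R(x))\ll h(x)+1$, because the maps $f_j|_D$ are finite.

Siegel's approximation theorem \cite[Theorem IX.3.1]{AEC} states that $\log d_v(R,0)/h(R)$ tends to $0$ as $R\in J(K)$ and $h(R)\to\infty$. It follows that $R(x)=0$ for all but finitely many $x\in\Lambda$. For such $x$, the point $(f_1(x),f_2(x))$ lies on the curve $(f_1,f_2)(D)\subset\bP^1\times\bP^1$. Since $(f_1,f_2)$ is dominant, $\Lambda$ is not dense. \qed

\subsection{Examples over $\bZ$}
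\begin{proof}[Proof of Theorem~\ref{overZ}]
The divisor $D$ is very ample, so $U$ is affine. It is simply connected by Proposition~\ref{topology}. If $D(\bR)=\emptyset$, then $U(\bR)$ is compact and every $\bZ$-model has finitely many integral points.

Suppose that $D(\bR)\ne\emptyset$. The fibrations of Lemma~\ref{examples} are defined over $\bQ$, and $E=\emptyset$. Since $D$ is smooth and irreducible, its real points are Zariski dense, so we may pick $P\in D(\bR)\cap X_1$. The double cover $D\cap X_1\to B_1$ remains irreducible when pulled back to $X_1$, because $f_1$ has geometrically irreducible fibers.

On a smooth rational variety, the complement of a thin set of rational points is dense in the real points \cite{Eke}. So we can choose $x\in V(\bQ)$ close to $P$ which does not lift to this double cover. Then $L_1(x)$ is a real quadratic field, and $C_1(x)$ has positive rank over $\bZ$.

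Embed $X$ in $\bP^N$ so that $D$ is cut out by the hyperplane at infinity, and rescale the affine coordinates so that $x$ has integer coordinates. The closures of $X$ and $D$ in $\bP^N_{\bZ}$ form a model in which $x$ is integral. Hypothesis \ref{H2} holds, and Theorem~\ref{main} gives the IHP.
\end{proof}

\begin{remark}
The surface $x^3+y^3+z^3=1$ contains three rational lines in the plane $x+y+z=1$, and their points at infinity are distinct. Its integer points are Zariski dense by a construction of Lehmer \cite{Leh}. By Theorem~\ref{everyring}(ii) they are not thin. Sufficient conditions for the IHP over $\bZ$ on cubic surfaces with coplanar rational lines were announced in \cite{Coc23}, and we claim no priority for this particular example.
\end{remark}

\end{document}
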